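\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\IP}{\mathbb P}
\newcommand{\E}{\mathbf E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\fN}{\mathfrak N}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sD}{\mathsf D}
\newcommand{\sF}{\mathsf F}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\low}{\mathrm{low}}

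\title[Primitive equations with subcritical wind noise]{Global well-posedness of the primitive equations with stochastic wind stress in the full subcritical regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The three-dimensional primitive equations are considered with a horizontally homogeneous Gaussian wind stress which is white in time and smoother than space-time white noise by an order $\alpha$. For every $\alpha>0$ we prove global pathwise well-posedness, without renormalization, for large initial data in a critical space. This is the whole subcritical range. It includes the regime $\alpha\le1/2$, in which already the linear response has infinite energy. A bounded inhomogeneous wind noise and an interior noise may be added. For $\alpha=0$ we show that a coefficient of the Picard expansion diverges.
\end{abstract}
\maketitle

\section{Introduction}

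Let $\mathcal D=\T^2\times(-h,0)$, where $\T^2=\R^2/\mathbb Z^2$, be an ocean of depth $h$, with horizontal coordinates $x$ and vertical coordinate $z$. We study the primitive equations
\begin{equation}\label{eq:pe}
\left\{\begin{aligned}
dV+(V\cdot\nabla_HV+w\,\partial_zV-\Delta V+\nabla_HP_s)\,dt&=H_f\,d\cW_2,\\
\dv_H\overline V=0,\qquad V(0)&=V_0,
\end{aligned}\right.
\end{equation}
for the horizontal velocity $V$ and the surface pressure $P_s$. The bar denotes the vertical mean, and $w=-\int_{-h}^z\dv_HV$. The wind acts through the boundary conditions
\begin{equation}\label{eq:bc}
\partial_zV=\Sigma\dot\cW_1+h_b\dot\cW_2\ \text{ at }z=0,\qquad \partial_zV=0\ \text{ at }z=-h .
\end{equation}
Here $\dot\cW_1$ is space-time white noise on the surface, $\Sigma$ is a Fourier multiplier of order $-\alpha$, and $\cW_2$ is a cylindrical Wiener process. The model case is $\Sigma=(1-\Delta_H)^{-\alpha/2}$.

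Stochastic boundary conditions for \eqref{eq:pe} were introduced by Binz, Hieber, Hussein and Saal. In \cite[Theorem 5.1]{BHHS} they obtain a unique \emph{local} solution if the wind coefficient takes values in $W^{1+1/p+\varepsilon,p}$ with $3<p\le4$. In the model case this means $\alpha>9/4$. They left global existence open. Z\"ochling \cite{Z} recently proved it for a wind generated by finitely many Brownian motions with smooth, deterministic and time-independent profiles.

We show that \eqref{eq:pe}--\eqref{eq:bc} is \emph{globally well-posed for every $\alpha>0$}, for every bounded adapted $h_b$, and for large data in a critical space which contains $H^1$ and the data of \cite{Z}. The precise statement is Theorem~\ref{thm:main}. The scaling $V\mapsto\lambda V(\lambda^2t,\lambda x,\lambda z)$ preserves the law of a white wind stress, so that $\alpha>0$ is exactly the subcritical range. At $\alpha=0$ the Picard expansion diverges, see Proposition~\ref{prop:critical}.

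Two difficulties appear for $\alpha\le1/2$, and we describe them heuristically. The linear response has size $|z|^{\alpha-1}$ and oscillates on the scale $|z|$. Its mean energy is comparable to $\sum_{l\in\mathbb Z^2}(1+|l|)^{-1-2\alpha}=\infty$, so the Reynolds stress $\int V\otimes V\,dz$ diverges. Moreover, the large scale flow sweeps this boundary layer along and thereby creates a term of size $|z|^\alpha$. Hence, after subtracting a process built from the noise alone, one is left with a remainder which is not in $H^1$, and energy estimates do not apply to it.

The proof has four steps. First, we expand the boundary layer to an order of about $1/\alpha$. The divergent part of the Reynolds stress is independent of $x$ and exerts no force. This gives local solutions.

Secondly, we construct another boundary layer $Y$, which depends on the solution. Its component of frequency $2^k$ is carried along the trajectories of the velocity mollified on the scale $2^{-k}$. Its source terms are truncated, so that $Y$ stays small however large $V$ is. The noise is white in time and homogeneous, and therefore it has the same law in every adapted moving frame.

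Thirdly, we compare $Y$ with the expansion in these frames. It turns out that the truncation is active only where $v=V-\IP Y$ dissipates much more than the truncation error supplies; here $\IP$ is the hydrostatic Helmholtz projection. This yields bounds for $v$ in $L^2$ and then in $L^p$.

Finally, a weighted estimate for $\partial_zV$ turns the $L^p$-bound into a bound in the norm of the local theory.

Deterministic wind driven boundary conditions go back to Lions, Temam and Wang \cite{LTW}, and the treatment of boundary noise as a force to Da Prato and Zabczyk \cite{DZ}. For the two-dimensional Navier--Stokes equations, global results with boundary noise are due to Agresti and Luongo \cite{AL} and to Agresti, Blessing and Luongo \cite{ABL}. Divergences at the boundary in singular SPDEs are studied by Gerencs\'er and Hairer \cite{GH}.

Several ideas used below come from elsewhere. The first step iterates the device of Da Prato and Debussche \cite{DD}, and it estimates the stochastic terms by a spectral gap inequality, as in \cite{LOTT}. Splittings which depend on the solution were used for global bounds by Hairer and Rosati \cite{HR} and by Hairer and Zhao \cite{HZ}. Families of models with a frozen parameter appear in \cite{OW}, and frames following a mollified velocity in \cite{V}. The order of the estimates, from $L^2$ to $L^p$ to $\partial_zV$, is that of Cao and Titi \cite{CT}, and the pressure is handled in the spirit of Kukavica and Ziane \cite{KZ}. Hardy's inequality and weighted vertical derivatives at the noisy wall are central in \cite{Z}. Our spaces are modeled on the critical space of \cite{GGHHK}.

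Section~\ref{sec:form} fixes the setting. Sections~\ref{sec:det} and~\ref{sec:stoch} contain the deterministic and the stochastic preparations. The main result is stated and proved in Section~\ref{sec:main}, and Section~\ref{sec:crit} concerns $\alpha=0$.

\section{Formulation of the stochastic primitive equations}\label{sec:form}

Let $T<\infty$, and let $(\Omega,\mathcal A,(\mathcal F_t),\mathbf P)$ satisfy the usual conditions. Let $\cW_1$ and $\cW_2$ be cylindrical $(\mathcal F_t)$-Wiener processes on $L^2(\T^2)^2$ and on a separable Hilbert space $\mathcal H$, respectively. We assume the following.
\begin{itemize}
\item[(A1)] $\Sigma$ is a real Fourier multiplier on $\T^2$ whose $2\times2$ symbol satisfies $|\Sigma(l)|\le C(1+|l|)^{-\alpha}$ for some $\alpha>0$.
\item[(A2)] $h_b$ and $H_f$ are progressively measurable, and they are bounded in $L^\infty(\T^2;\mathcal H)^2$ and $W^{1,\infty}(\mathcal D;\mathcal H)^2$, respectively, uniformly on $\Omega\times[0,T]$.
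\end{itemize}

All horizontal vector fields are extended evenly in $z$ to $\T^3:=\T^2\times(\R/2h\mathbb Z)$. Points of $\T^3$ are written $X=(x,z)$ with $|z|\le h$. For an even field $f$ put
\[
Gf=-\nabla_H\Delta_H^{-1}\dv_H\overline f,\qquad \IP f=f+Gf,
\]
\[
w(f)=-\int_0^z\dv_H\IP f,\qquad u(f)=(\IP f,w(f)).
\]
Then $w(f)$ is odd and periodic, and $\dv u(f)=0$. The boundary condition becomes a jump of $\partial_zV$ at $z=0$, and \eqref{eq:pe}--\eqref{eq:bc} takes the form
\begin{equation}\label{eq:V}
(\partial_t-\Delta)V+\IP(u(V)\cdot\nabla V)=\IP\xi,\qquad \xi=\xi_1+\xi_2,
\end{equation}
with $\xi_1=2\delta_0(z)\Sigma\dot\cW_1$ and $\xi_2=(2\delta_0(z)h_b+H_f)\dot\cW_2$. The surface force is the one that is written with the Neumann map in \cite{BHHS}.

Let $B$ and $\cM$ be the symmetric bilinear maps with
\[
B(f,f)=u(f)\cdot\nabla f+f\cdot\nabla_HGf,\qquad \cM(f,f)=\int_{-h}^hf\otimes f\,dz .
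\]
Since $Gf\cdot\nabla_HGf=\frac12\nabla_H|Gf|^2$, we have
\begin{equation}\label{eq:gauge}
\IP\big(u(f)\cdot\nabla\IP f\big)=\IP B(f,f).
\end{equation}

\section{Deterministic theory}\label{sec:det}

\subsection{Anisotropic Besov spaces}
Let $S_k$, $k\ge0$, be the usual smooth radial Fourier cut-offs on $\T^3$, with symbol $1$ for frequencies up to $2^k$ and $0$ beyond $2^{k+1}$. Put $P_0=S_0$, $P_k=S_k-S_{k-1}$ and $\tilde P_k=P_{k-1}+P_k+P_{k+1}$. We write
\[
\br{\cdot}_k=1+2^k|\cdot|,\qquad d_k=2^{-k}+|z|,\qquad \omega_{k,\beta}=2^k\br z_k^{-\beta},\qquad \omega_k=\omega_{k,2}=2^{-k}d_k^{-2}.
\]
The kernels of $S_k$, $2^{-k}\nabla S_k$, $2^k\nabla\Delta^{-1}P_k$ and $e^{c4^kt}e^{t\Delta}P_k$, $t\le T$, are bounded by $C_a8^k\br X_k^{-a}$ for every $a$, with some $c>0$. The analogous bound holds on $\T^2$ for $\nabla_H\Delta_H^{-1}\dv_HP_k$. See \cite[Chapter 2]{BCD}. These bounds and Bernstein's inequalities will be used without comment.

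For $1\le p\le\infty$ and $s\in\R$ define
\[
\|f\|_{E_p}=\int_{-h}^h\|f(\cdot,z)\|_{L^p(\T^2)}\,dz,\qquad \|f\|_{s,p}=\sup_k2^{ks}\|P_kf\|_{E_p},
\]
and let $\cB^s_p$ be the space of even fields with $\|f\|_{s,p}<\infty$. The index $p=\infty$ is omitted. The projection $\IP$ is bounded on $\cB^s_p$. The operator $\cI f(t)=\int_0^te^{(t-r)\Delta}f(r)\,dr$ maps $L^\infty(0,T;\cB_p^{s-2})$ into $L^\infty(0,T;\cB_p^s)$.

\subsection{Bilinear estimates}
In the next two lemmas $f$ and $g$ are even fields in the ranges of $P_i$ and $P_j$. Then $P_kB(f,g)$ vanishes unless either $|k-\max(i,j)|\le3$, or $k<\max(i,j)-3$ and $|i-j|\le3$. We call the second case \emph{resonant}.

\begin{lemma}[Bilinear estimate, part I]\label{lem:I}
One has
\[
2^{-k}\|P_kB(f,g)\|_{E_p}+\|\cM(f,g)\|_{L^p}\lesssim2^{\min(i,j)}\|f\|_{E_p}\|g\|_E .
\]
If $i,k\ge n$, then $L^p(\T^2)$ may be replaced by $L^1(\T^2,4^n\br{x-x_0}_n^{-4}dx)$. Moreover, for general fields,
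\begin{equation}\label{eq:prod}
\|B(f,g)\|_{s+s'-2,p}\lesssim\|f\|_{s,p}\|g\|_{s'}\qquad\text{if }s,s'<1<s+s',
\end{equation}
and $B$ maps $\cB^s\times\cB^s$ to $\cB^{s-1}$ if $s>1$.
\end{lemma}

\begin{proof}
We have $\|Gf\|_{L^p}\lesssim\|f\|_{E_p}$, and $f(\cdot,z)$ and $u(f)(\cdot,z)$ are bounded in $L^p$ by $C2^i\|f\|_{E_p}$, uniformly in $z$. The same holds for $g$ with $j$ and $p=\infty$. This gives the estimate for $\cM$. It also gives $\|B(f,g)\|_{E_p}\lesssim2^{i+j}\|f\|_{E_p}\|g\|_E$, which settles the non-resonant case. In the resonant case write $u(f)\cdot\nabla g=\dv(u(f)\otimes g)$ and let the derivative fall on $P_k$. Kernels on scales below $2^{-n}$ act boundedly on the weighted $L^1$-space, so the proof applies there too. The last two assertions follow by summation.
\end{proof}

For fields concentrated near $z=0$, the main part of a resonant interaction is a surface force.

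\begin{lemma}[Bilinear estimate, part II]\label{lem:II}
Let $1<\beta\le2$, $j\le i$, $|f|\le\omega_{i,\beta}$ and $|g|\le\omega_{j,\beta}$. Put $B=B(f,g)$ and $B^\Gamma=\delta_0\dv_H\cM(f,g)$. Then:
\begin{enumerate}
\item[(a)] $|P_kB|\lesssim4^k2^{-(2-\beta)(i-j)}\omega_{k,\beta}$ if $|k-i|\le3$;
\item[(b)] $|P_kB|\lesssim2^{k+i}\omega_{k,\beta}$ and $|P_k(B-B^\Gamma)|\lesssim4^k(i-k)2^{(2-\beta)(i-k)}\omega_{k,\beta}$ if $k<i-3$, and both terms vanish unless $i-j\le3$;
\item[(c)] $|P_kB^\Gamma|\lesssim2^{i+j}\omega_{k,\beta}$ if $k\ge i-3$.
\end{enumerate}
\end{lemma}

\begin{proof}
As before, $|u(f)|\lesssim2^i$, $|u(g)|\lesssim2^j$ and $|Gf|+|Gg|\lesssim1$. Hence $|B|\lesssim2^{i+j}(\omega_{i,\beta}+\omega_{j,\beta})$, and (a) follows from $\omega_{j,\beta}\le2^{(i-j)(\beta-1)}\omega_{i,\beta}$. Part (c) follows from $|\nabla_H\cM(f,g)|\lesssim2^{i+j}$.

For (b) write
\[
2B=\dv\big(u(f)\otimes g+u(g)\otimes f\big)+f\cdot\nabla_HGg+g\cdot\nabla_HGf .
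\]
Each of the four products $\Psi$ is bounded by $C2^i\omega_{i,\beta}$, which gives the first estimate. We have
\[
\int_{|z|\le2^{-k}}2^k|z|\,\omega_{i,\beta}\,dz\lesssim(i-k)2^{-(i-k)(\beta-1)},
\]
and $\omega_{i,\beta}\lesssim2^{-(i-k)(\beta-1)}\omega_{k,\beta}$ for $|z|\ge2^{-k}$. By the mean value theorem for the kernel of $P_k$, replacing each $\Psi$ by $\delta_0\int\Psi\,dz$ therefore causes an error of the asserted size. The vertical fluxes are odd and have integral zero. What remains is $2B^\Gamma$ plus $2h\delta_0$ times
\[
\dv_H(Gf\otimes\overline g+Gg\otimes\overline f)+\overline f\cdot\nabla_HGg+\overline g\cdot\nabla_HGf .
\]
The last two terms add up to $\dv_H(\IP\overline f\otimes Gg+\IP\overline g\otimes Gf)-\nabla_H(Gf\cdot Gg)$. So this expression consists of first derivatives of bounded functions, and it contributes $O(2^k\omega_k)$.
\end{proof}

\begin{lemma}[Transport in divergence form]\label{lem:flux}
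Let $f=\IP f\in C^1$ and $g\in C^2$. Then $u(f)\cdot\nabla g=\dv H$ with
\[
|H|\lesssim\Big(\int_0^{|z|}|f|\,dz'+z^2\overline{|f|}\Big)|\nabla g|+|z|\,\overline{|f|}\,|g| .
\]
In particular, if $|g|+2^{-k}|\nabla g|\le\lambda(x)\omega_k$, then $|H|\lesssim\lambda(x)\big(d_k^{-2}\int_0^{|z|}|f|\,dz'+\overline{|f|}\big)$.
\end{lemma}

\begin{proof}
The field $A=\int_0^zf\,dz'-z|z|\overline f/h$ is periodic, and $\dv_HA=-w(f)$. Hence
\[
u(f)\cdot\nabla g=\partial_z(A\cdot\nabla_Hg)-\dv_H(A\otimes\partial_zg)+\dv_H\big(2|z|h^{-1}\,\overline f\otimes g\big).\qedhere
\]
\end{proof}

\section{Stochastic theory}\label{sec:stoch}

\subsection{Expansion of the boundary layer}
Fix an integer $m\ge3$ with $\delta:=1/(m+\frac12)\le\alpha$, and put $\kappa=\delta/3$. Then $\kappa<1/8$ and $m\delta<1<1+\kappa<(m+1)\delta$. For $N\in\mathbb N$ define
\[
Z_1=\cI S_N\xi_1,\qquad Z'=\cI S_N\xi_2,\qquad Z_n=-\sum_{a+b=n}\cI B(Z_a,Z_b)\quad(2\le n\le m),
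\]
where the first two are It\^o integrals. Put $Z=Z_1+Z'$, $U=Z_1+\dots+Z_m+Z'$ and
\[
\cE=B(U,U)-\sum_{a+b\le m}B(Z_a,Z_b),\qquad \mathsf m(t)=\sum_{a+b\le m}\E\,\cM(Z_a,Z_b).
\]
These are trigonometric polynomials in $X$, and
\begin{equation}\label{eq:U}
(\partial_t-\Delta)U+B(U,U)=S_N\xi+\cE .
\end{equation}
The matrix $\mathsf m$ may diverge as $N\to\infty$. It does not depend on $x$, because the law of $\xi_1$ is invariant under horizontal translations. Set
\begin{multline*}
\fN=1+\sup_{t\le T,\,k}\Big(2^{2k\kappa}\Big\|\frac{|P_kU|+|P_kZ|}{\omega_k}\Big\|_{L^\infty}\\
+2^{-k(1-2\kappa)}\|P_k(\cM(U,U)-\mathsf m)\|_{L^\infty}+\|\cE\|_{\kappa-1}\Big).
\end{multline*}

\begin{proposition}[Bounds for the expansion]\label{prop:model}
For every $q<\infty$, $\E\,\fN^q$ is bounded uniformly in $N$, by a constant which depends on the noise only through the bounds in \textup{(A1)} and \textup{(A2)}. As $N\to\infty$, the pair $(U,\cE)$ converges in $L^q(\Omega;C([0,T];\cB^{2\kappa}\times\cB^{\kappa-1}))$. The limit is continuous under pointwise convergence of symbols $\Sigma$ which satisfy \textup{(A1)} uniformly.
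\end{proposition}

\begin{proof}
We write $\mathsf a_k=O(2^{k\gamma+})$ if, for every $\epsilon>0$, all moments of $\sup_k2^{-k(\gamma+\epsilon)}\mathsf a_k$ are bounded uniformly in $N$. Let $D_\eta$ be the derivative with respect to $\dot\cW_1$ in a direction $\eta$ from the unit ball of $L^2((0,T)\times\T^2)^2$. We use two tools. The first is the Gaussian Poincar\'e inequality
\begin{equation}\label{eq:sg}
\|F-\E F\|_{L^q(\Omega)}\le\sqrt{q-1}\,\big\|\sup\nolimits_\eta|D_\eta F|\big\|_{L^q(\Omega)}
\end{equation}
for even $q$ and $F$ in a finite sum of Wiener chaoses, see \cite[Proposition 3.1]{NPR}.

The second tool concerns random fields $F_k$ on $[0,T]\times\T^3$. If all moments of $F_k(t,X)$ and of $2^{-Ck}\|F_k\|_{C^{1/4}}$ are uniformly bounded, then $\sup|F_k|=O(2^{0+})$. This follows by summing high moments over a grid of mesh $2^{-4Ck}$. The required crude H\"older bounds hold for $P_kZ_1$ and $P_kZ'$ by Kolmogorov's criterion. For $P_kZ_n$ they follow from the equation and the bounds on $P_kB(Z_a,Z_b)$ obtained below.

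We prove by induction on $n\le m$, with $\beta_n=2-(n-1)\delta>1$:
\begin{enumerate}
\item[(i)] $\sup_{t,X}|P_kZ_n|/\omega_{k,\beta_n}=O(2^{-kn\delta+})$;
\item[(ii)] $\sup_{t,\eta}\|D_\eta Z_n\|_{s,p}$ has bounded moments if $p\ge2$ and $s<\min(1,n\delta+2/p)$;
\item[(iii)] $\sup_{t,x}|P_k(1-\E)\cM(Z_a,Z_b)|=O(2^{k(1-n\delta)+})$ if $a+b=n$.
\end{enumerate}

Let $n=1$ and $2/p_0=1-\delta$. By Sobolev's embedding $\Sigma$ maps $L^2$ to $L^{p_0}$. The heat kernel bound and the Cauchy--Schwarz inequality in time give $\|P_kD_\eta Z_1(t,\cdot,z)\|_{L^{p_0}}\lesssim2^{-k}\omega_k(z)$. By Bernstein's inequality this implies (ii), as well as $|P_kD_\eta Z_1|\lesssim2^{-k\delta}\omega_k$, and hence (i).

Let $n=a+b\ge2$, let $\epsilon$ be small, and put $2/p=1-n\delta+2\epsilon$. By induction, $D_\eta Z_a$ is controlled in $\cB_p^{1-b\delta+3\epsilon/2}$ and $Z_b$ in $\cB^{b\delta-\epsilon/2}$. By \eqref{eq:prod}, $D_\eta Z_n$ is controlled in $\cB_p^{1+\epsilon}$, and (ii) follows by embedding.

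Next let $M_{ij}=\cM(P_iZ_a,P_jZ_b)$. In the resonant case the same bounds and Lemma~\ref{lem:I} give
\[
\|P_kD_\eta M_{ij}\|_{L^\infty}\lesssim2^{2k/p}\|D_\eta M_{ij}\|_{L^p}\le\mathsf C\,2^{k(1-n\delta+2\epsilon)}2^{-j\epsilon},
\]
where $\mathsf C$ has bounded moments. We apply \eqref{eq:sg}, pass to the supremum at the cost of a factor $2^{j\epsilon/2}$, and sum over $i$ and $j$. The terms with $i,j\le k+3$ and their expectations add up to $O(2^{k(1-n\delta)+})$ directly by Lemma~\ref{lem:I}. This proves (iii).

Finally apply Lemma~\ref{lem:II} with $\beta=\beta_n$. Since $\max(a,b)\delta\le2-\beta_n<n\delta<1$, summation gives
\[
\sup_{t,X}\big|P_k\big(B(Z_a,Z_b)-\delta_0\dv_H\cM(Z_a,Z_b)\big)\big|/\omega_{k,\beta_n}=O(2^{k(2-n\delta)+}).
\]
By (iii) the subtracted term obeys the same bound, because $\dv_H$ annihilates the expectation. Applying $\cI$ gives (i).

By (A2), the $\mathcal H$-norm of $P_k(2\delta_0h_b+H_f)(X)$ is at most $C\omega_k(z)$. So the Burkholder--Davis--Gundy inequality gives $\sup|P_kZ'|/\omega_k=O(2^{-k+})$, and $Z'$ satisfies (i) with $n=m$. We can now bound $\fN$. The first term is handled by (i) and $\omega_{k,\beta_n}\lesssim2^{k(n-1)\delta}\omega_k$. Products with $a+b>m$, or with a factor $Z'$, are handled by Lemma~\ref{lem:I}. The remaining ones are covered by (iii).

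Now let $N\to\infty$, and let the symbols converge at the same time. Each dyadic block of $Z_1$ and $Z'$ converges. All series above converge geometrically and uniformly, with room in the exponents. By induction $(U,\cE)$ is therefore a Cauchy sequence. The last assertion follows by a diagonal argument.
\end{proof}

\subsection{Moving frames}
Let $N<\infty$, and let $c$ be a progressively measurable $\R^2$-valued process with bounded paths. Define $Z^c$, $U^c$, $\cE^c$ and $\fN^c$ as above, with $\partial_t+c\cdot\nabla_H-\Delta$ in place of $\partial_t-\Delta$, but with the \emph{same} matrix $\mathsf m$. These objects solve ordinary differential equations with additive noise, so they are defined pathwise and for all $c$ at once.

\begin{lemma}[Galilean invariance]\label{lem:gal}
For every $q<\infty$, $\E(\fN^c)^q$ is bounded uniformly in $N$ and $c$.
\end{lemma}

\begin{proof}
Let $\mathsf T_t$ be the horizontal translation by $\int_0^tc$. It is unitary and commutes with $\Sigma$, $S_N$ and $B$. By L\'evy's characterization, $\int\mathsf T_t\,d\cW_1$ is again a cylindrical Wiener process. Moreover $\mathsf T_th_b$ and $\mathsf T_tH_f$ satisfy (A2). The process $\mathsf T_tU^c$ is the expansion associated with these data. Its matrix $\mathsf m$ is unchanged, and $\fN$ is invariant under translations.
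\end{proof}

\section{Global pathwise well-posedness}\label{sec:main}

\subsection{Notion of solution and main result}
The space of initial data is
\[
\mathfrak b=\{f\in\cB^0:\ \IP f=f,\ \|P_kf\|_E\to0\text{ as }k\to\infty\}.
\]
Let $(U,\cE)$ be the limit from Proposition~\ref{prop:model}. We call $V=\IP U+W$ a \emph{pathwise solution} on $[0,T]$ if, almost surely, $W\in C((0,T];\cB^{1-\kappa})$, $t^{(1-\kappa)/2}\|W(t)\|_{1-\kappa}\to0$ as $t\to0$, and
\begin{equation}\label{eq:W}
W=e^{t\Delta}V_0-\cI\IP\big(B(W,W)+2B(U,W)+\cE\big).
\end{equation}
The products are defined by \eqref{eq:prod}. For finite $N$, \eqref{eq:gauge} and \eqref{eq:U} show that \eqref{eq:W} is equivalent to \eqref{eq:V} with the spatially smooth noise $S_N\xi$. We denote the solution of that equation by $V^N$.

\begin{theorem}[Global pathwise well-posedness]\label{thm:main}
Let $T<\infty$, assume \textup{(A1)} with any $\alpha>0$ and \textup{(A2)}, and let $V_0\colon\Omega\to\mathfrak b$ be $\mathcal F_0$-measurable.
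\begin{enumerate}
\item[(a)] Problem \eqref{eq:pe}--\eqref{eq:bc} has a unique pathwise solution $V$ on $[0,T]$. It is adapted, has paths in $C([0,T];\mathfrak b)$ and depends continuously on $V_0$.
\item[(b)] The solutions $V^N$ exist on $[0,T]$ and converge to $V$ in probability in $C([0,T];\mathfrak b)$. In particular, $V$ does not depend on the choice of $m$.
\item[(c)] If symbols $\Sigma_i$ satisfy \textup{(A1)} uniformly and converge pointwise to $\Sigma$, then the corresponding solutions converge to $V$ in the same sense.
\end{enumerate}
\end{theorem}

\begin{remark}[Comparison with earlier results]
If $\Sigma$ has finite support, then $\xi_1$ is of the same type as $\xi_2$, and $U$ takes values in $\cB^{1-\kappa}$. In this case $V$ is the usual mild solution, $V=e^{t\Delta}V_0-\cI\IP B(V,V)+\IP\cI\xi$. By (c), the solution for a general $\Sigma$ is the limit of such solutions.

The space $\mathfrak b$ is critical. It contains the hydrostatically solenoidal fields in $H^1$, in $L^1(-h,0;C(\T^2))$, and in $B^{2/p}_{p,q}(\T^3)$ for $p,q<\infty$. Thus the case $\Sigma=0$ already covers the data and the noise of \cite{Z}. In contrast to \cite{BHHS}, no derivative of $h_b$ is needed. On the other hand, (A2) asks for coefficients bounded in time and for a Lipschitz $H_f$, where the local theory of \cite{BHHS} uses weighted integrability conditions.
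\end{remark}

\subsection{Local well-posedness}

\begin{proposition}[Local solutions]\label{prop:local}
Let $V_0\in\mathfrak b$ and $(U,\cE)\in C([0,T];\cB^{2\kappa}\times\cB^{\kappa-1})$. Then \eqref{eq:W} has a unique maximal solution. It is continuous in $\mathfrak b$, and for $t>0$ it is continuous in $\cB^s$ for every $s<1+\kappa$. Either it exists on $[0,T]$, or $\|W\|_{1-\kappa}$ blows up at a positive time. On compact subintervals of the existence interval it depends continuously on $(V_0,U,\cE)$. A time of existence and the bounds up to that time depend only on $V_0$ and on the norms of $U$ and $\cE$.
\end{proposition}

\begin{proof}
Put $\|W\|=\sup_{t\le T'}t^{(1-\kappa)/2}\|W(t)\|_{1-\kappa}$. By \eqref{eq:prod}, $B$ maps $\cB^{1-\kappa}\times\cB^{1-\kappa}$ to $\cB^{-2\kappa}$ and $\cB^{2\kappa}\times\cB^{1-\kappa}$ to $\cB^{\kappa-1}$. Since $\|e^{t\Delta}f\|_{s+a}\lesssim t^{-a/2}\|f\|_s$ for $a\ge0$, we obtain
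\[
\|\cI B(W,W')\|\lesssim\|W\|\,\|W'\|,\qquad \|\cI B(U,W)\|+\|\cI\cE\|\le C(U,\cE)\,T'^\kappa(1+\|W\|).
\]
The same bounds hold for the norms of these terms in $L^\infty(0,T';\cB^0)$. For $V_0\in\mathfrak b$ we have $\|e^{t\Delta}V_0\|\to0$ as $T'\to0$. So the contraction principle gives local existence, uniqueness and stability. From a positive time one restarts in $\cB^{1-\kappa}$ without the weight, with a time step which depends only on the norms. The right-hand side lies in $\cB^{\kappa-1}$ for $t>0$, which gives the additional regularity.
\end{proof}

\subsection{The transported boundary layer}
Until Subsection~\ref{sub:end}, $N$ is finite and $V=V^N=\IP U+W$. Fix $\varepsilon>0$, $s=1+\kappa/2$ and an even integer $p_*\ge16/\kappa^2$. By Propositions~\ref{prop:model} and~\ref{prop:local} there are $t_0\in(0,T/2)$ and $R$, independent of $N$, such that outside an event of probability $\varepsilon$
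\begin{equation}\label{eq:start}
\fN\le R,\qquad W\text{ exists on }[0,2t_0],\qquad \|W\|_s\le R\text{ on }[t_0,2t_0].
\end{equation}
For $L>R$ let $\tau$ be the first time $t\ge t_0$ at which $\|W(t)\|_s\ge L$ or $t=T$. If $W$ does not exist up to $t_0$, put $\tau=t_0$. By the last assertion of Lemma~\ref{lem:I}, $V$ is smooth in $X$ on $[t_0,\tau]$. Our aim is a bound for $\|W\|_s$ on this interval which is independent of $N$ and $L$.

We use a small number $\nu$ and then a large integer $k_0$. Constants $C$, and those implicit in $\lesssim$, do not depend on $k_0$, $N$ or $L$. Constants $C_0$ do not depend on $\nu$ either. Constants $K$ are deterministic and may depend on everything except $N$ and $L$.

\subsubsection*{Frames}
Choose an even probability density $\rho\approx(1+|x|)^{-4}$ on $\R^2$ with spectrum in the unit ball and $|\nabla\rho|+|\nabla^2\rho|\le C_0\rho$. It is obtained by convolving $(1+|x|)^{-4}$ with the square of a band-limited Schwartz function. Let $\rho^H_k$ be the periodization of $(\nu2^k)^2\rho(\nu2^kx)$. Let $\rho_k^V\approx\omega_{k,4p_*+2}$ be a smooth even probability density in $z$ with $|\partial_z\rho^V_k|\lesssim2^k\rho^V_k$. Put $\rho_k=\rho_k^H\rho_k^V$. Note that $\rho_n^H*\rho_k^H\lesssim\rho_n^H$ for $k\ge n\ge k_0$.

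For $k\ge k_0$ and a \emph{label} $y\in\T^3$, let $\gamma_{k,y}=(\gamma^H,\gamma^z)$ solve
\[
\dot\gamma=(\rho_k*u(V))(t,\gamma),\qquad\gamma(t_0)=y .
\]
The map $y\mapsto\gamma_{k,y}(t)$ preserves Lebesgue measure. Define
\begin{gather*}
c_{k,y}[f]=(\rho_k*\IP f)(\gamma),\qquad a_{k,y}[f]=(\log\rho_k^V)'(\gamma^z)\,(\rho_k*w(f))(\gamma),\\
\chi_{k,y}(t,x)=\rho^H_k(x-\gamma^H)\rho_k^V(\gamma^z).
\end{gather*}
We drop indices when no confusion can arise. The functions $\chi_{k,y}$ form a moving partition of unity:
\begin{equation}\label{eq:chi}
\int\chi\,dy=1,\qquad(\partial_t+c[V]\cdot\nabla_H)\chi=a[V]\chi .
\end{equation}

Extend $c_{k,y}[V]$ by zero outside $[t_0,\tau]$, and let $\fN_{k,y}$ be the associated quantity $\fN^c$. Let $q=80/\kappa$. By Lemma~\ref{lem:gal} and Markov's inequality,
\begin{equation}\label{eq:event}
\int\fN_{k,y}^q\,dy\le2^k\qquad\text{for all }k\ge k_0
\end{equation}
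outside an event of probability $C2^{-k_0}\le\varepsilon$. From now on we argue pathwise and assume \eqref{eq:start} and \eqref{eq:event}.

Put $\lambda_{k,y}=1+2^{-k\kappa}\fN_{k,y}$. We measure functions near the surface by the averages
\[
[g]_k(x)=\int\rho_k^H(x-x')\pi_k(z')g(X')\,dX',\qquad\pi_k=\sum_{j\ge k}2^{-(j-k)\kappa}\omega_{j,4}.
\]
Their kernels have mass comparable to $1$ and first moments $O(2^{-k})$.

\begin{lemma}[Estimates for the frames]\label{lem:frames}
For $f=\IP f\in C^1$ and $b\in\R^2$,
\begin{equation}\label{eq:fr1}
|c[f]-b|+2^{-k}|a[f]|\lesssim\br{\gamma^z}_k^4\,[|f-b|]_k(\gamma^H).
\end{equation}
Moreover $\int\chi\lambda\,dy\le2$, and
\begin{equation}\label{eq:fr2}
\int\chi\lambda\,\big(|c[f]-b|+2^{-k}|a[f]|\big)\,dy\lesssim[|f-b|]_k(x).
\end{equation}
\end{lemma}

\begin{proof}
Write $w(f)=-\dv_H\int_0^z(f-b)$ and move the derivative to $\rho_k^H$. Then \eqref{eq:fr1} follows, because both $\rho_k^V(\gamma^z-z')$ and $2^k\int_{|z''|\ge|z'|}\rho_k^V(\gamma^z-z'')\,dz''$ are at most $C\br{\gamma^z}_k^4\,\omega_{k,4}(z')$.

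By \eqref{eq:event} and H\"older's inequality, the mean of $\lambda$ against any probability density bounded by $C8^k$ is at most $1+C2^{-k\kappa+4k/q}\le2$. This applies to $\chi$. It also applies to the uniform density on the labels which at time $t$ occupy a given box of side about $2^{-k}$. On such a box, $\chi$ and the right-hand side of \eqref{eq:fr1} are comparable to constants as functions of $\gamma$. So we may omit $\lambda$ and integrate over $\gamma\in\T^3$, which gives \eqref{eq:fr2}.
\end{proof}

\subsubsection*{Construction of the layer}
Choose $N'\ge k_0$ so that $P_kU=0$ and $P_kS_N=0$ for $k\ge N'$. For $k\ge0$ put
\[
\theta_k=b_k\omega_k,\qquad b_k=2^{-\kappa(k_0+|k-k_0|)}\,8^{-(k-N')_+}.
\]
Then $b_k\le2^{-k\kappa}$, with equality for $k_0\le k\le N'$, and $\sum_kb_k\lesssim2^{-k_0\kappa}$. The last factor in $b_k$ only serves to make the layer twice differentiable. A function is called \emph{low} if its frequencies are at most $2^{k_0}$.

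\begin{proposition}[Transported boundary layer]\label{prop:Y}
Outside a further event of probability $\varepsilon$ there is an even field
\[
Y=Y_\low+\sum_{k\ge k_0}Y_k,\qquad Y_k=\int\chi_{k,y}\,g_{k,y}\,dy,
\]
on $[t_0,\tau]$ with the following properties.
\begin{enumerate}
\item[(a)] $Y_\low$ is low and $\|Y_\low\|_{C^1}\le1$. The frequencies of $\chi g$ lie in $[2^{k-3},2^{k+3}]$, one has $|g|+2^{-k}|\nabla g|\le C_0\lambda\theta_k$, and $Y_k(t_0)=P_kU(t_0)$.
\item[(b)] $|P_kY|\lesssim\theta_k$ for all $k$, and $|c_{k,y}[Y]|+2^{-k}|a_{k,y}[Y]|\lesssim2^{k(1-\kappa)}$.
\item[(c)] Put $v=V-\IP Y$, $M=\cM(Y,Y)-\mathsf m$ and $J_k[f]=\int(a[f]-c[f]\cdot\nabla_H)(\chi g)\,dy$. Then
\begin{equation}\label{eq:Y}
(\partial_t-\Delta)Y+B(Y,Y)=S_N\xi+\sum_{k\ge k_0}\big(J_k[v]+\tilde P_kr_k\big)+S_{k_0-1}(\delta_0\dv_HM)+\ell .
\end{equation}
Here $\ell$ is low, $|\ell|\le K$, $r_k=0$ for $k\ge N'$, and
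\begin{equation}\label{eq:r}
|r_k|\le\big(|P_k(\delta_0\dv_HM)|-\tfrac122^{k(2-\kappa)}\omega_k\big)_+ .
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
The path $\int_{t_0}^tS_{k_0-1}S_N\xi$ is continuous and finite-dimensional, and it does not depend on $N$ once $N\ge k_0$. Let $Y_\low$ be this path minus a smooth path which is so close to it that $\|Y_\low\|_{C^1}\le1$ and $|P_kY_\low|\le\theta_k$ for all $k$. Outside an event of probability $\varepsilon$, the function $(\partial_t-\Delta)Y_\low-S_{k_0-1}S_N\xi$ is bounded by $K$.

Let $\sigma=(\sigma_k)_{k\ge k_0}$ be continuous even fields with $|\sigma_k|\le4^k\theta_k$. Define $g_{k,y}$ by
\[
(\partial_t+c[V]\cdot\nabla_H-\Delta)g=P_kS_N\xi-\tilde P_k\sigma_k,\qquad g(t_0)=P_kU(t_0).
\]
Then $g$ is the sum of $P_kZ^{c[V]}$, the free evolution of $P_k(U-Z)(t_0)$, and a Duhamel integral of $\tilde P_k\sigma_k$. The first two terms vanish for $k\ge N'$. Horizontal translations preserve $\omega_k$, so (a) holds if $\nu\le1/8$. By Lemma~\ref{lem:frames} we get $|P_kY|\lesssim\theta_k$. The rest of (b) follows from $|\rho_k*u(P_jY)|\lesssim2^{\min(j,k)}\|P_jY\|_E$. By \eqref{eq:chi},
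\begin{gather*}
(\partial_t-\Delta)Y_k=P_kS_N\xi-\tilde P_k\sigma_k+I_k+J_k[Y]+J_k[v],\\
I_k=-\int(g\,\Delta\chi+2\nabla\chi\cdot\nabla g)\,dy,
\end{gather*}
where $|I_k|\le C_0\nu4^k\theta_k$ and $|J_k[Y]|\lesssim2^{-k\kappa}4^k\theta_k$.

Put $\cR=B(Y,Y)+\sum_k(I_k+J_k[Y])$. Lemma~\ref{lem:II} with $\beta=2$ gives
\begin{equation}\label{eq:R}
\begin{aligned}
|P_k(\cR-\delta_0\dv_HM)|&\le(C_0\nu+C2^{-k_0\kappa})4^k\theta_k&&(k_0\le k\le N'),\\
|P_k\cR|&\le(C_0\nu+C2^{-k_0\kappa})4^k\theta_k&&(k\ge N').
\end{aligned}
\end{equation}
For the first line we use $\sum_{i>k}(i-k)b_i^2+4^{-k}\sum_{j\le i\le k+3}2^{i+j}b_ib_j\lesssim b_k^2$. For the second we use $\sum_{i>k}2^{i-k}b_i^2\lesssim b_k^2$. In both lines the non-resonant terms contribute $b_k\sum_jb_j$. For $k<k_0$ the first expression in \eqref{eq:R} is bounded by $K$. We choose $\nu$ and then $k_0$ so that the factor $C_0\nu+C2^{-k_0\kappa}$, here and in the next display, is at most $1/4$.

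Let $T_k$ be the pointwise projection onto the disc of radius $4^k\theta_k(z)$ in $\R^2$. We claim that $\sigma\mapsto(T_kP_k\cR)_k$ is a contraction for the distance
\[
\sup_{k,t,X}e^{-At}|\sigma_k-\sigma_k'|/(4^k\theta_k)
\]
if $A$ is large. Indeed, if $\sigma$ and $\sigma'$ have distance $\mathsf d$, then $|g-g'|\le C_0e^{At}\mathsf d\,\theta_k4^k/(4^k+A)$. By Lemma~\ref{lem:II}(a) and the first estimate in Lemma~\ref{lem:II}(b), the $k$-th component of the map has Lipschitz constant at most
\[
C_0\nu+C2^{-k_0\kappa}+C\sum_{i>k}2^{i-k}\frac{b_i^2}{b_k}\,\frac{4^i}{4^i+A}.
\]
The sum is $O(b_k)$ for $k\ge N'$, and for each $k<N'$ it tends to zero as $A\to\infty$.

Take the fixed point and put $r_k=P_k\cR-\sigma_k$. Then $\cR-\sum_k\tilde P_k\sigma_k=S_{k_0-1}\cR+\sum_k\tilde P_kr_k$ and $|r_k|=(|P_k\cR|-4^k\theta_k)_+$. So (c) follows from \eqref{eq:R}.
\end{proof}

By (b), $Y$ is continuous with values in $C^2$, and
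\begin{equation}\label{eq:Ysmall}
\|Y\|_E+|GY|+|z|\,|Y|\lesssim1 .
\end{equation}
By (a) and \eqref{eq:start} we have $|v(t_0)|\le K$.

\subsection{Non-linear estimates}
A dyadic square $Q\subset\T^2$ of side $2^{-n}$, $n\ge k_0$, is called \emph{good} at time $t$ if
\[
\Big|\int_Q\psi M(t)\,dx\Big|\le2^{n(1-3\kappa/2)}|Q|\qquad\text{whenever }|\psi|+2^{-n}|\nabla\psi|\le1\text{ on }Q .
\]
Let $\sB_n(t)$ be the union of the other squares of this size. It is empty for large $n$, because $M$ is bounded. With $v^\Gamma(x)=v(x,0)$ define
\begin{gather*}
o_k(x)=[|v-v^\Gamma(x)|]_k(x),\qquad F_{k,n}=2^n\rho_k^V(z)\,(\rho_k^H*\one_{\sB_n})(x),\\
\Upsilon_k=z^{-2}\int_0^{|z|}|v-v^\Gamma|\,dz'+\overline{|v-v^\Gamma|}+d_k^{-1}o_k .
\end{gather*}

\begin{lemma}[Equation for the remainder]\label{lem:v}
The field $v=\IP v$ is $C^1$ in $t$ and $C^2$ in $X$, and
\begin{equation}\label{eq:v}
\partial_tv+u(V)\cdot\nabla v-\Delta v+\nabla_H\Pi=\dv F+f .
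\end{equation}
Here $\Pi$ is independent of $z$ and has mean zero, $|f|\lesssim|\nabla v|+K$, $|\overline f|\le K$, and
\[
|F|\lesssim\sum_{k\ge k_0}2^{-k\kappa}\Upsilon_k+\sum_{n\ge k\ge k_0}2^{-3n\kappa/2}F_{k,n}+|v|+\overline{|v|}+K .
\]
\end{lemma}

\begin{proof}
Apply $\IP$ to \eqref{eq:Y} and subtract the result from the equation for $V$. The noise cancels, and by \eqref{eq:gauge}
\[
\IP\big(u(V)\cdot\nabla V-B(Y,Y)\big)=\IP\big(u(V)\cdot\nabla v+u(v)\cdot\nabla Y+v\cdot\nabla_HGY\big).
\]
We have $v\cdot\nabla_HGY=\dv_H(v\otimes GY)-GY\dv_Hv$. The last term has vertical mean zero, and it goes into $f$ together with $\ell$. By Lemma~\ref{lem:flux}, $u(v)\cdot\nabla Y_\low$ has a flux of size $\overline{|v|}$. Next,
\[
u(v)\cdot\nabla Y_k+J_k[v]=\int\big(u(v-c[v])\cdot\nabla+a[v]\big)(\chi g)\,dy .
\]
We apply Lemma~\ref{lem:flux} to the first term and write $\chi g=\dv\nabla\Delta^{-1}(\chi g)$ in the second. By \eqref{eq:fr2} with $b=v^\Gamma(x)$, the resulting flux is at most $Cb_k\Upsilon_k$.

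It remains to treat the terms containing $M$. Partition $\T^2$ into the maximal good squares of side at most $2^{-k}$. Each of them either has side $2^{-k}$ or has a parent which is not good. Using the kernel of $P_k\dv_H$ as the test function $\psi$ on each square, we get
\[
2^{-k}|P_k(\delta_0\dv_HM)|\lesssim2^{k(1-3\kappa/2)}\rho_k^V+\sum_{n\ge k}2^{-3n\kappa/2}F_{k,n}.
\]
For large $k_0$ the first term is removed by the threshold in \eqref{eq:r}. Hence the sum bounds the flux $\nabla\Delta^{-1}\tilde P_kr_k$. The same argument with $k=k_0$ bounds $S_{k_0-1}(\delta_0M)$.
\end{proof}

From now on $p\in\{2,p_*\}$. Let $\phi$ be a smooth positive function on $\R^2$ which equals $1$ on the unit disc and $|b|^{p-2}$ for $|b|\ge2$. For $p=2$ take $\phi=1$. Then $\phi_n(b)=2^{n(p-2)}\phi(2^{-n}b)$ satisfies
\begin{equation}\label{eq:phi}
\phi_n(b)\approx(2^n+|b|)^{p-2},\qquad2^n|\phi_n'(b)|+4^n|\phi_n''(b)|\lesssim|b|^{p-2}.
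\end{equation}
With the constant $K$ of Lemma~\ref{lem:v}, define the bounded functions of time
\begin{gather*}
\sD=\int|v|^{p-2}|\nabla v|^2,\qquad\sF=\int|v|^{p-2}\big(|F|^2+|v|^2+K^2+\one_{p>2}\Pi^2\big),\\
\sQ_n=8^n\int_{\sB_n}(\rho_n*\phi_n(v))(x,0)\,dx .
\end{gather*}

\begin{lemma}[Estimate on the fluxes]\label{lem:F}
One has
\begin{equation}\label{eq:osc}
\int_{\T^2}\Big([|v-v^\Gamma(x)|^p]_k(x)+[|v|^{p-2}]_k(x)\,o_k(x)^2\Big)dx\lesssim2^{-k}\sD,\qquad\int|v|^{p-2}\Upsilon_k^2\lesssim\sD,
\end{equation}
and
\begin{equation}\label{eq:F}
\sF\le C2^{-k_0\kappa}\sD+C\sum_{n\ge k_0}2^{-n\kappa}\sQ_n+K\big(1+\one_{p>2}\|v\|_{L^2}^2\|v\|_{H^1}^2\big)\big(1+\|v\|_{L^p}^p\big).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: Oscillations.} Put $\hat b=|b|^{p/2-1}b$, so that $\|\nabla\hat v\|_{L^2}^2\approx\sD$. The elementary inequality $(|a|+|b|)^{p/2-1}|a-b|\lesssim|\hat a-\hat b|$ implies
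\begin{equation}\label{eq:three}
|b-b'|^{p/2}\lesssim|\hat b-\hat b'|,\qquad|a|^{p/2-1}|b-b'|\lesssim|\hat a-\hat b'|+|\hat b-\hat b'| .
\end{equation}
We use this with $b'=v^\Gamma(x)$. The first integrand in \eqref{eq:osc} is then at most $C[|\hat v-\hat v^\Gamma(x)|^2]_k(x)$. So the first estimate follows from the trace inequality
\[
\|\hat v(\cdot+x',z)-\hat v^\Gamma\|_{L^2(\T^2)}^2\lesssim(|x'|+|z|)\,\sD .
\]
Likewise, $|v|^{p/2-1}\Upsilon_k$ is bounded by a multiple of $|z|^{-1}|\hat v-\hat v^\Gamma|$ plus the expression $\Upsilon_k$ formed with $\hat v$. The second estimate follows from Hardy's inequality, the trace inequality and $\int d_k^{-2}dz\lesssim2^k$. Since $\|v(\cdot,z)-v^\Gamma\|_{L^p}^p\lesssim|z|\sD$ and $\int d_k^{-1}dz\lesssim k$, we also have $\|\overline{\Upsilon_k}\|_{L^p}^p\lesssim\sD$.

\emph{Step 2: The terms $F_{k,n}$.} We have $F_{k,n}(X)^2\lesssim4^n2^k\int_{\sB_n}\rho_k(X-(x',0))\,dx'$. For any $X''$,
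\[
|v(X)|^{p-2}\lesssim\phi_n(v(X''))+4^{-n}|v(X)-v^\Gamma(x')|^p+4^{-n}|v(X'')-v^\Gamma(x')|^p .
\]
Average this against $\rho_n(X''-(x',0))$ and use \eqref{eq:osc}. For $n\ge k$ this gives $\int|v|^{p-2}F_{k,n}^2\lesssim\sQ_n+\sD$. Also $\|\overline{F_{k,n}}\|^p_{L^p}\lesssim2^{np}|\sB_n|\lesssim\sQ_n$. By Jensen's inequality, $\int|v|^{p-2}|F|^2$ and $\|\overline{|F|}\|_{L^p}^p$ are therefore bounded by the right-hand side of \eqref{eq:F}.

\emph{Step 3: The pressure for $p>2$.} Let $F_H$ be the horizontal part of $F$. The vertical mean of \eqref{eq:v} gives
\[
\Delta_H\Pi=\dv_H\big(\dv_H\overline{(F_H-\IP Y\otimes v-v\otimes v)}+\overline f\,\big).
\]
Let $\Pi_2$ be the contribution of $v\otimes v$, and let $\Pi_1=\Pi-\Pi_2$. By the Calder\'on--Zygmund inequality and \eqref{eq:Ysmall},
\[
\int|v|^{p-2}\Pi_1^2\lesssim\|v\|_{L^p}^p+\|\overline{|F|}\|_{L^p}^p+\sup_z\|v(\cdot,z)\|_{L^p}^p+K .
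\]
The supremum is at most $C\|\hat v\|_{L^2}\|\hat v\|_{H^1}$. With $1/a=1/4+1/(2p)$ we have $\|\Pi_2\|_{L^a}\lesssim\|v\|_{L^2_zL^4_x}\|v\|_{L^p_zL^{2p}_x}$. So the inequalities of H\"older and Ladyzhenskaya give
\[
\int|v|^{p-2}\Pi_2^2\lesssim\|v\|^2_{L^2_zL^4_x}\|\hat v\|^2_{L^2_zL^4_x}\lesssim\|v\|_{L^2}\|v\|_{H^1}\|\hat v\|_{L^2}\|\hat v\|_{H^1}.
\]
Young's inequality completes the proof.
\end{proof}

It remains to estimate $\sQ_n$. Fix $n\ge k_0$ and put $\Lambda=2^{n\kappa/16}$. A label $y$ is called \emph{regular} if $\fN_{n,y}\le\Lambda$. By \eqref{eq:event} the other labels have measure at most $16^{-n}$. With $\gamma=\gamma_{n,y}$ we introduce the local Reynolds number
\[
e_y(t)=2^{-n}\br{\gamma^z}_n^4\,o_n(t,\gamma^H),\qquad e_y^\sharp=e_y\one_{e_y\ge1}.
\]

\begin{lemma}[Comparison with the expansion]\label{lem:comp}
Let $y$ be regular, let $I=[t_1,t_2]\subset[t_0,\tau]$ have length at most $4^{-n}$, and let $I^*=[t_*,t_2]$ with $t_*=\max(t_0,t_1-4^{-n})$. Then
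\[
\big|\{t\in I:\gamma^H(t)\in\sB_n(t)\}\big|\lesssim\int_{I^*}e^\sharp_y\,dt .
\]
\end{lemma}

\begin{proof}
Let $c=c_{n,y}[V]$, $D=Y-U^c$ and $\|f\|_*=\int\rho_n^H(x-\gamma^H(t))|f|\,dX$. Define the bounded function
\[
\sA(t)=\Lambda2^{n(1-2\kappa)}+\sum_{j\ge n+6}2^{j(1-\kappa)}\|P_jD\|_* .
\]
Since $J_k[v]+c\cdot\nabla_HY_k=J_k[v-c]$, equation \eqref{eq:Y} gives, for $j\ge n+6$,
\begin{equation}\label{eq:D}
(\partial_t+c\cdot\nabla_H-\Delta)P_jD=P_j\Big(\sum_{|k-j|\le4}\big(J_k[v-c]+\tilde P_kr_k\big)-B(D,Y+U^c)-\cE^c\Big).
\end{equation}

We estimate the right-hand side. We have $\|P_lY\|_E+\|P_lU^c\|_E\lesssim\Lambda2^{-l\kappa}$ and $\sum_l2^{\min(i,l)-l\kappa}\lesssim2^{i(1-\kappa)}$. Apply Lemma~\ref{lem:I} to $P_iD$, with the weighted norm if $i\ge n+6$ and with the norm of $E$ otherwise. This yields
\begin{equation}\label{eq:BD}
2^{-j}\|P_jB(D,Y+U^c)\|_*+\|\cM(D,Y+U^c)\|_*\lesssim\Lambda\sA .
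\end{equation}
Next we have
\begin{equation}\label{eq:Msplit}
M=\cM(D,Y+U^c)+M^c,\qquad\|P_kM^c\|_{L^\infty}\le\Lambda2^{k(1-2\kappa)},
\end{equation}
where $M^c=\cM(U^c,U^c)-\mathsf m$. For $k\ge n$ the contribution of $M^c$ lies below the threshold in \eqref{eq:r}. Hence $\|r_k\|_*\lesssim2^k\Lambda\sA$. Also $\|P_j\cE^c\|_*\le\Lambda2^{j(1-\kappa)}\le2^j\sA$.

By \eqref{eq:fr2} we have $|J_k[v-c]|\lesssim2^k\theta_k[|v-c|]_k$. Since $2^{-k\kappa}\pi_k\le2^{-n\kappa}\pi_n$, it follows that
\[
\|J_k[v-c]\|_*\lesssim2^k2^{-n\kappa}[|v-c|]_n(\gamma^H)\lesssim2^k2^{n(1-\kappa)}(1+e^\sharp_y).
\]
In the last step we used \eqref{eq:fr1} with $b=v^\Gamma(\gamma^H)$, and Proposition~\ref{prop:Y}(b).

Now apply Duhamel's formula to \eqref{eq:D} from time $t_*$, in the frame moving with velocity $c$. In this frame the weight is at rest. If $t_*=t_0$, then $P_jD(t_*)=0$, and we put $\varphi=1$. Otherwise $\|P_jD(t_*)\|_*\lesssim\Lambda2^{-j\kappa}$, and we put $\varphi(t)=1+(4^n(t-t_*))^{-1/2}$. Summation over $j$ gives, on $I^*$,
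\[
\sA\lesssim\Lambda2^{n(1-2\kappa)}(\varphi+\cK*e_y^\sharp)+\Lambda2^{-n\kappa}\,\cK*\sA,\qquad\cK(t)=\sum_{j\ge n}2^{-(j-n)\kappa}4^je^{-c'4^jt},
\]
with some $c'>0$ and with convolutions starting at $t_*$. We have $\|\cK\|_{L^1}\lesssim1$ and $\cK*\varphi\lesssim\varphi$, and $\Lambda2^{-n\kappa}$ is small. Iteration therefore yields a kernel $\tilde\cK\ge0$ with $\|\tilde\cK\|_{L^1}\lesssim1$ and
\[
\sA\lesssim\Lambda2^{n(1-2\kappa)}(1+\tilde\cK*e_y^\sharp)\qquad\text{on }I .
\]

Let $Q$ be the square of side $2^{-n}$ containing $\gamma^H(t)$, and let $\psi$ be an admissible test function. The function $\one_Q\psi$ has total variation $O(2^n|Q|)$. Hence $\|\tilde P_k(\one_Q\psi)\|_{L^1}\lesssim|Q|\min(1,2^{n-k})$. By \eqref{eq:BD} and \eqref{eq:Msplit},
\[
\frac1{|Q|}\Big|\int_Q\psi M\Big|\lesssim\Lambda\sA+\Lambda2^{n(1-2\kappa)}\lesssim2^{n(1-15\kappa/8)}(1+\tilde\cK*e_y^\sharp).
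\]
For large $k_0$, the square $Q$ is thus good unless $\tilde\cK*e^\sharp_y\ge1$. Chebyshev's inequality concludes the proof.
\end{proof}

\begin{lemma}[The exceptional squares are controlled by the dissipation]\label{lem:count}
For $t\in[t_0,\tau]$ and $n\ge k_0$,
\[
\int_{t_0}^t\sQ_n\lesssim\int_{t_0}^t(\sD+\sF).
\]
\end{lemma}

\begin{proof}
Put $\Theta_y=\chi_{n,y}(t,x)\rho^V_n(z)$ and
\[
\mu_y(t)=\int\Theta_y\phi_n(v)\,dX=\rho_n^V(\gamma^z)\,(\rho_n*\phi_n(v))(\gamma^H,0).
\]
We first show that this weight varies slowly along most trajectories. Since $e^\sharp\le\min(e^2,e^p)$ and $\int\rho_n^V\br z_n^{4p}dz\lesssim1$, estimate \eqref{eq:osc} gives
\begin{equation}\label{eq:mue}
\int\mu_ye_y^\sharp\,dy\lesssim4^{-n}\int_{\T^2}\big([|v|^{p-2}]_n\,o_n^2+o_n^p\big)dx\lesssim8^{-n}\sD .
\end{equation}
Let $\tilde F$ be $F$ with the pressure included, so that $\dv\tilde F=\dv F-\nabla_H\Pi$. By \eqref{eq:v} and \eqref{eq:chi},
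\begin{multline*}
\dot\mu_y=\int\phi_n(v)\big(a[V]-c[Y]\cdot\nabla_H+u(Y)\cdot\nabla+u(v-c[v])\cdot\nabla\big)\Theta_y\\
-\int\nabla\big(\Theta_y\phi_n'(v)\big):(\nabla v+\tilde F)+\int\Theta_y\phi_n'(v)\cdot f .
\end{multline*}
For $p=2$ the second line vanishes.

The terms with $a[V]$ and $c[Y]$ are at most $C4^n(1+e_y^\sharp)\mu_y$, by \eqref{eq:fr1} and Proposition~\ref{prop:Y}(b). By Lemma~\ref{lem:flux} and \eqref{eq:Ysmall}, $u(Y)\cdot\nabla\Theta_y$ has a flux of size $2^n\Theta_y$. By \eqref{eq:phi} and Young's inequality, this term and the second line are bounded by
\[
C4^n\mu_y+C4^{-n}\int\Theta_y|v|^{p-2}\big(|\nabla v|^2+|F|^2+|f|^2+\one_{p>2}\Pi^2\big).
\]
Note that $\int\Theta_y\,dy\lesssim2^n$. Finally, as in the proof of Lemma~\ref{lem:v}, we have $u(v-c[v])\cdot\nabla\Theta_y=\dv H_y$ with $\int|H_y|\,dy\lesssim\Upsilon_n$. After integration over $y$ this term contributes at most $C2^{-n}\int|v|^{p-2}|\nabla v|\Upsilon_n\lesssim2^{-n}\sD$. Together with \eqref{eq:mue}, we obtain functions $\mathfrak h_y\ge4^n\mu_ye_y^\sharp$ such that
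\begin{equation}\label{eq:harnack}
|\dot\mu_y|\le C4^n\mu_y+\mathfrak h_y,\qquad\int\mathfrak h_y\,dy\lesssim2^{-n}(\sD+\sF).
\end{equation}

Let $y$, $I$ and $I^*$ be as in Lemma~\ref{lem:comp}. By \eqref{eq:harnack}, $\sup_{I^*}\mu_y\lesssim\inf_{I^*}\mu_y+\int_{I^*}\mathfrak h_y$. Therefore
\begin{equation}\label{eq:tube}
\int_I\mu_y\one_{\gamma^H\in\sB_n}\,dt\lesssim\min\Big(4^{-n},\int_{I^*}e_y^\sharp\Big)\Big(\inf_{I^*}\mu_y+\int_{I^*}\mathfrak h_y\Big)\lesssim4^{-n}\int_{I^*}\mathfrak h_y .
\end{equation}
For a square $Q$ of side $2^{-n}$, the labels with $\gamma(t)\in Q\times(-2^{-n},2^{-n})$ have measure $2\cdot8^{-n}$. At least half of them are regular. They satisfy $\mu_y\gtrsim2^n(\rho_n*\phi_n(v))(x,0)$ for all $x\in Q$. Hence
\[
\sQ_n\lesssim8^n\int_{y\text{ regular}}\mu_y\one_{\gamma^H\in\sB_n}\,dy .
\]
Divide $[t_0,t]$ into consecutive intervals $I$ of length $4^{-n}$, the last one possibly shorter. Summing \eqref{eq:tube} over them and using \eqref{eq:harnack} gives the claim.
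\end{proof}

\subsection{A priori bounds}

\begin{proposition}[$L^p$-bound]\label{prop:Lp}
If $k_0$ is large enough, then $\|v\|_{L^{p_*}}\le K$ on $[t_0,\tau]$.
\end{proposition}

\begin{proof}
Test \eqref{eq:v} with $|v|^{p-2}v$. The transport term vanishes, and for $p=2$ so does the pressure term. This gives $\frac d{dt}\|v\|_{L^p}^p+\sD\le C\sF$. By \eqref{eq:F} and Lemma~\ref{lem:count},
\[
\int_{t_0}^t\sF\le C2^{-k_0\kappa}\int_{t_0}^t(\sD+\sF)+K\int_{t_0}^t\big(1+\one_{p>2}\|v\|_{L^2}^2\|v\|_{H^1}^2\big)\big(1+\|v\|_{L^p}^p\big).
\]
For large $k_0$ the first term on the right is absorbed. Gronwall's lemma with $p=2$ bounds $v$ in $L^\infty_tL^2\cap L^2_tH^1$. With this bound it applies to $p=p_*$.
\end{proof}

Because $w$ loses a derivative, this bound does not yet control the norm of the local theory. We also need some vertical regularity.

\begin{proposition}[Vertical regularity]\label{prop:z}
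Outside a further event of probability $\varepsilon$, one has $\|\partial_zP_jV\|_E\le K2^{j(1-\kappa)}$ for all $j$ and $2t_0\le t\le\tau$.
\end{proposition}

\begin{proof}
All integrals are over $\T^2\times(0,h)$. The field $\zeta=\partial_zV$ vanishes at $z=0$ and $z=h$, and
\[
\partial_t\zeta+u(V)\cdot\nabla\zeta-\Delta\zeta=\zeta\dv_HV-\zeta\cdot\nabla_HV+\partial_zS_N\xi .
\]
By (A1), (A2) and the kernel bounds, the quadratic variation of the last term at $(x,z)$ has density at most $Cz^{-6}$, uniformly in $N$. Let $p_*=2r+2$ and
\[
\varpi=(t-t_0)^{r+1}z^{2r+2},\qquad\mathsf b=|V|+z^{-1}\big(1+\overline{|V|}\big)+(t-t_0)^{-1/2}.
\]
Apply It\^o's formula to $\int\varpi|\zeta|^r$. Integrate by parts horizontally in the stretching terms and in $\int w\,\partial_z\varpi\,|\zeta|^r$, using $w=-\dv_H\int_0^zV$. These terms, and the term with $\partial_z\varpi$ coming from the Laplacian, are at most $C\int\varpi\,\mathsf b|\zeta|^{r-1}|\nabla\zeta|$. With $\mathsf Z=\int\varpi|\zeta|^{r-2}|\nabla\zeta|^2$ we obtain
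\[
d\int\varpi|\zeta|^r+\mathsf Z\,dt\le C\int\varpi\big(\mathsf b^2|\zeta|^r+\mathsf b^6|\zeta|^{r-2}\big)\,dt+d\mathsf M
\]
for a continuous local martingale $\mathsf M$ with $\mathsf M(t_0)=0$. Moreover
\[
\int\varpi|\zeta|^{r+1}=-\int V\cdot\partial_z(\varpi|\zeta|^{r-1}\zeta)\le\mathsf Z+C\int\varpi\,\mathsf b^2|\zeta|^r .
\]
By Young's inequality, the drift of $\int\varpi|\zeta|^r$ is therefore at most
\[
C\int\varpi\,\mathsf b^{2r+2}\lesssim\int\big(1+z|V|+\overline{|V|}\big)^{p_*}.
\]

The last expression is adapted. On the event under consideration it is bounded up to time $\tau$ by a constant $K_1$, by Proposition~\ref{prop:Lp} and \eqref{eq:Ysmall}. Stop the process at $\tau$, or earlier when this expression exceeds $K_1$. Then $\int\varpi|\zeta|^r$ is dominated by the non-negative supermartingale $CK_1+\mathsf M$. By the maximal inequality it stays below $CK_1/\varepsilon$ outside an event of probability $\varepsilon$. Hence $\|z^3\zeta\|_{L^r}\le K$ for $2t_0\le t\le\tau$.

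Let $z_j=h2^{-j/4}$. Since $V=v+\IP Y$, the region $|z|\le z_j$ contributes at most $Kz_j2^{j(1+3/p_*)}+C2^{j(1-\kappa)}$ to $\|\partial_zP_jV\|_E$. For the other region take a cut-off $\psi(z)$ which is supported in $|z|\le z_j/2$ and equals $1$ for $|z|\le z_j/4$. Then
\[
\partial_zP_jV=P_j((1-\psi)\zeta)+\partial_zP_j(\psi V)-P_j(\psi'V).
\]
The first term is bounded by $Kz_j^{-3}2^{3j/r}$. For $|z|\ge z_j$ the other two are bounded by $C\|V\|_{L^1}$, by the decay of the kernels. Since $3/4+3/r\le1-\kappa$, the claim follows.
\end{proof}

\subsection{Global well-posedness}\label{sub:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We continue with finite $N$ and write $W_j=P_jW$. We have $W=V-\IP U=v+\IP(Y-U)$. Thus, outside an event of probability $4\varepsilon$ and for $2t_0\le t\le\tau$,
\[
\|W_j\|_{L^\infty}+\|\partial_zW_j\|_E\le K2^{j(1-\kappa)},\qquad\|W_j\|_E\le K2^{2j/p_*}.
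\]
For $j\le i$ we use $GW=0$ and $\|w(W_j)\|_{L^\infty}\lesssim2^j\|W_j\|_E$ to get
\begin{align*}
\|B(W_i,W_j)\|_E&\lesssim2^i\|W_i\|_E\big(\|W_j\|_{L^\infty}+\|\partial_zW_j\|_E\big)+2^j\|W_j\|_E\|\partial_zW_i\|_E\\
&\le K\|W\|_s\big(2^{i(1-s)+j(1-\kappa)}+2^{j(1-s)+i(1-\kappa)}\big).
\end{align*}
So the non-resonant part of $P_kB(W,W)$ has norm at most $K2^{k(1-\kappa)}\|W\|_s$. For a resonant term, this estimate and Lemma~\ref{lem:I} give
\[
\|P_kB(W_i,W_j)\|_E\le K\|W\|_s\min\big(2^{i(2-s-\kappa)},\,2^{k+i(1-s+2/p_*)}\big).
\]
Take the geometric mean with weights $\kappa/4$ and $1-\kappa/4$. As $2/p_*\le\kappa^2/8$, the sum over $i>k$ is at most $K\|W\|_s2^{k(2-s-\kappa^2/8)}$. Together with \eqref{eq:prod} and $\kappa-1=s-2+\kappa/2$, this shows
\[
\|B(W,W)+2B(U,W)+\cE\|_{s-2+\kappa^2/8}\le K(1+\|W\|_s).
\]
This estimate is linear in $\|W\|_s$. Duhamel's formula from time $2t_0$, the singular Gronwall lemma and \eqref{eq:start} give $\|W\|_s\le K$ on $[t_0,\tau]$.

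The constant $K$ does not depend on $L$ or $N$. Choosing $L>K$ forces $\tau=T$. Hence, for every $N$, with probability at least $1-4\varepsilon$ the solution $W^N$ exists on $[0,T]$ and satisfies $\|W^N\|_s\le K$ on $[t_0,T]$. Since $\varepsilon$ is arbitrary, each $V^N$ is global almost surely.

Now choose a subsequence along which $(U,\cE)$ converges almost surely. With probability at least $1-4\varepsilon$, the above bound holds for infinitely many $N$ in this subsequence. We may assume that $t_0$ was chosen so small that the maximal solution $W$ of the limit problem exists beyond $t_0$ outside an event of probability $\varepsilon$. By the continuous dependence in Proposition~\ref{prop:local}, $W$ then satisfies $\|W\|_{1-\kappa}\le K$ from time $t_0$ on, so it exists on $[0,T]$. Letting $\varepsilon\to0$ proves global existence.

Uniqueness and continuous dependence on $V_0$ follow from Proposition~\ref{prop:local}. So does adaptedness, since $W(t)$ is a continuous function of the data up to time $t$. Parts (b) and (c) follow from Propositions~\ref{prop:model} and~\ref{prop:local}.
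\end{proof}

\section{The critical case}\label{sec:crit}

Let $h_b=H_f=0$, replace $\Sigma$ by $\lambda\Sigma$, and take $V_0=\eta\psi$, where $\psi=(q(z),0)$ and $q(z)=\cos(\pi z/h)$. Picard iteration for \eqref{eq:V} produces a formal power series in $\lambda$ and $\eta$. Let $\Phi_j$ be the coefficient of $\eta\lambda^j$. Under (A1), \eqref{eq:prod} and the proof of Proposition~\ref{prop:model} show that $\Phi_2$ converges in mean when a cut-off on $\Sigma$ is removed. This fails for white noise.

\begin{proposition}[Divergence for space-time white wind]\label{prop:critical}
Let $\Sigma(l)=\one_{0<|l|\le n}\,\mathrm{Id}$. For every $t>0$, the quotient $\E\br{\Phi_2(t),\psi}_{L^2}/\log n$ converges to a negative number as $n\to\infty$.
\end{proposition}

\begin{proof}
Let $\mu=\pi^2/h^2$, and let $Z=\IP\cI\xi_1$ be the coefficient of $\lambda$. Then
\[
\Phi_0=e^{-\mu t}\psi,\qquad\Phi_1=-\cI\IP\big(w(Z)\partial_z\Phi_0+\Phi_0\cdot\nabla_HZ\big).
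\]
Every vertical velocity has horizontal mean zero. So the interaction of $\Phi_0$ with the coefficient of $\lambda^2$ is orthogonal to $\psi$, and
\begin{equation}\label{eq:crit}
\Big(\frac d{dt}+\mu\Big)\E\br{\Phi_2,\psi}_{L^2}=\E\int_{\T^3}\big(w(Z)\Phi_1+w(\Phi_1)Z\big)\cdot\psi' .
\end{equation}
By It\^o's isometry, the right-hand side is a sum over $l$, and an integral over $\sigma\in(0,t)$, of the contributions of unit impulses in the mode $e^{2\pi il\cdot x}$ at time $t-\sigma$. An impulse perpendicular to $l$ creates no vertical velocity and contributes nothing.

Write $2\pi l=k(\cos\vartheta,\sin\vartheta)$. Let $A$ be the odd function which equals $1-z/h$ on $(0,h)$, and let $A_\sigma=e^{\sigma\partial_z^2}A$. For an impulse parallel to $l$, the fields $Z$ and $w(Z)$ have the profiles $e^{-k^2\sigma}A_\sigma'\,l/|l|$ and $-ike^{-k^2\sigma}A_\sigma$. Let $\Psi$ be the odd periodic primitive of the mean-free part of $qA'-Aq'$. On $(0,h)$ it is given by $\Psi=(2-q)A-\frac2\pi\sin(\pi z/h)$.

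After division by $\sigma e^{-k^2\sigma-\mu t}$, the first component of $\Phi_1$ and $w(\Phi_1)$ have, as $\sigma\to0$, the limiting profiles
\[
-ik(\cos^2\vartheta\,\Psi'-\sin^2\vartheta\,Aq')\qquad\text{and}\qquad-k^2\cos\vartheta\,\Psi .
\]
Apart from the displayed powers of $k$ and the exponential factors, all profiles are independent of $k$. They converge locally uniformly for $z\ne0$. The horizontal ones are bounded in $L^1$, and the vertical ones in $L^\infty$. Since $q'(0)=0$, the contribution of the impulse is $k^2\sigma e^{-2k^2\sigma-\mu t}(\mathcal J(\vartheta)+o(1))$. The error is bounded and tends to zero with $\sigma$, uniformly in $l$ and $t$, and
\begin{align*}
\mathcal J(\vartheta)&=2\int_0^h\big(\cos^2\vartheta\,(A\Psi'-A'\Psi)-\sin^2\vartheta\,A^2q'\big)q'\,dz\\
&=\frac2h\Big(\frac32\cos^2\vartheta+\frac14-\frac{\pi^2}6\Big).
\end{align*}

Integration over $\sigma$ gives $e^{-\mu t}(\mathcal J(\vartheta)+o(1))/(4k^2)$ as $k\to\infty$. By the symmetry of the lattice we may replace $\cos^2\vartheta$ by $1/2$, and thus $\mathcal J$ by $\frac2h(1-\pi^2/6)<0$. The sum of $k^{-2}$ over $0<|l|\le n$ is asymptotic to a positive multiple of $\log n$. The claim follows from \eqref{eq:crit} by dominated convergence in $t$.
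\end{proof}

Thus the expansion on which Theorem~\ref{thm:main} rests does not extend to $\alpha=0$ without renormalization. The proposition does not exclude a non-perturbative limit for space-time white wind, and we leave that question open.

\end{document}
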